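\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\dv}{div}
\newcommand{\R}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\bc}{\mathbf c}
\newcommand{\bB}{\mathbf B}
\newcommand{\bM}{\mathbf M}
\newcommand{\fr}{\mathfrak r}
\newcommand{\tr}{{\mathsf T}}

\title[Elastic bodies with inextensible fibres]{Well-posedness for elastic bodies reinforced by inextensible fibres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove local existence, uniqueness and continuous dependence in $C^\infty$ for the nonlinear dynamics of a hyperelastic body reinforced by inextensible fibres, with prescribed traction on its boundary. The model goes back to the 1950s, but to our knowledge its equations of motion had an existence theory only in the case of a single string. We treat closed fibres, fibres winding on nested tori with arbitrary pitch, and fibres crossing a shell, in every dimension and without a smallness assumption. Fibres that lie in the boundary carry a concentrated tension, and we show that its sign governs the Cauchy problem. If it is positive and a G\r{a}rding inequality holds, the problem is well-posed. If it is negative at even one point of a steady state, the linearized problem has no solution for generic smooth forces. For shells, we also obtain the constrained motion as the limit of motions with stiff, extensible fibres.
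\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This article concerns the motion of an elastic body containing a continuous family of inextensible fibres. The particles are labelled by a compact manifold $\Omega$ with boundary, of dimension $d\geq2$. The fibres are the integral curves of a nowhere vanishing vector field $D$ on $\Omega$. If $X(t,\cdot):\Omega\to\R^d$ is the position at time $t$, then $\tau:=DX$ is tangent to the deformed fibres, and the equations of motion are
\begin{equation}\label{bulk}
\begin{cases}
\rho X_{tt}=\dv(S+T\,\tau\otimes D)+f,\\
|\tau|=\ell .
\end{cases}
\end{equation}
The density $\rho>0$ and the length element $\ell>0$ are given smooth functions on $\Omega$, and $f$ is a given body force. The stress $S=\partial_PW(x,\nabla X)$ comes from a smooth stored energy $W(x,P)$, defined for $P$ in an open set. The \emph{tension} $T$ is an unknown.

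We consider three types of bodies. Below, $\TT=\R/\mathbb Z$ and $\Sigma$ is a compact Riemannian manifold of dimension $d-1$.
\begin{enumerate}
\item[(a)] \emph{Rings:} $\Omega=\TT\times\Sigma\ni(s,y)$ with $\partial\Sigma\neq\emptyset$, and $D=\partial_s$.
\item[(b)] \emph{Wound tori:} $\Omega=\TT^{d-1}\times[0,1]\ni(\theta,n)$ and $D=\omega(n)\cdot\partial_\theta$. Here $\omega$ is any smooth nowhere vanishing vector function, so the fibres need not close.
\item[(c)] \emph{Shells:} $\Omega=[0,1]\times\Sigma\ni(s,y)$ with $\partial\Sigma=\emptyset$, and $D=\partial_s$.
\end{enumerate}
We use the product metric, for which $\dv D=0$. This does not restrict the shape of the body, because the Jacobian of the labelling is absorbed into $\rho$ and $W$. Let $\Gamma$ be the part of the boundary to which $D$ is tangent. Thus $\Gamma=\partial\Omega$ in cases (a) and (b), and $\Gamma=\emptyset$ in case (c). With $\nu$ the outer normal and $b$ a given load, the boundary condition is
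\begin{equation}\label{bdry}
(S+T\,\tau\otimes D)\nu=D(\sigma\tau)+b\quad\text{on }\partial\Omega .
\end{equation}
The \emph{boundary tension} $\sigma$ is a further unknown, defined on $\Gamma$. For shells it is absent, and the term $D(\sigma\tau)$ is omitted.

The presence of $\sigma$ is forced by the principle of virtual work. Put $C\phi:=\tau\cdot D\phi$, and call $\phi$ \emph{admissible} if $C\phi=0$. The balance laws in \eqref{bulk}--\eqref{bdry} state that for all smooth $\phi$,
\begin{equation}\label{weak}
\int_\Omega(\rho X_{tt}\cdot\phi+S:\nabla\phi+T\,C\phi)+\int_\Gamma\sigma\,C\phi=\int_\Omega f\cdot\phi+\int_{\partial\Omega}b\cdot\phi .
\end{equation}
The principle of virtual work asks for this identity only for admissible $\phi$, in which case $T$ and $\sigma$ drop out. By Lemma~\ref{mult} below, any smooth motion obeying the principle satisfies \eqref{weak} with a unique smooth pair $(T,\sigma)$. For rings and wound tori we will impose the following hypothesis.
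\medskip

\noindent{\bf Tension sign condition.} The initial boundary tension satisfies $\sigma_0>0$ on $\Gamma$.

\subsection{The structure of the equations}
We first explain informally how this problem differs from unconstrained and from incompressible elasticity. Differentiating the constraint twice in time gives an equation for $T$ that contains derivatives of $T$ only along the fibres. The tension therefore gains no regularity in transverse directions. Substituting it back into \eqref{bulk} loses derivatives, and the projection onto admissible fields is not a classical pseudodifferential operator.

The second difficulty is at the boundary. The linearized equations have the potential energy
\begin{equation}\label{Q}
Q(\xi,\xi)=\int_\Omega\big(\partial_P^2W(\nabla\xi,\nabla\xi)+T|D\xi|^2\big)+\int_\Gamma\sigma|D\xi|^2 .
\end{equation}
Consider a surface wave of unit amplitude and frequency $k$ along the fibres. The first integral is of size $k$, while the second is of size $\sigma k^2$. Hence the concentrated tension dominates the elasticity of the body, however small it is. Its sign plays the role that the Taylor sign condition plays for a free surface in an ideal fluid \cite{Ebin87}.

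\subsection{States and data}
In view of \eqref{Q}, we let $\cE$ be the completion of $C^\infty(\Omega;\R^d)$ in the norm
\[
\|\xi\|_\cE^2:=\|\xi\|_{H^1(\Omega)}^2+\|D\xi\|_{L^2(\Gamma)}^2 .
\]
On $\Gamma$, this is half a derivative more along the fibres than the trace theorem provides. We write $\|\cdot\|$ for the $L^2(\Omega)$ norm and $U=(X,T,\sigma)$ for the unknowns.

\begin{definition}[Stable states]\label{stable}
The state $U$ at a fixed time is \emph{stable} if $\sigma>0$ on $\Gamma$ and there are $c,\Lambda>0$ such that every admissible $\xi\in\cE$ satisfies
\begin{equation}\label{Garding}
Q(\xi,\xi)\geq c\|\xi\|_{H^1}^2-\Lambda\|\xi\|^2 .
\end{equation}
\end{definition}

Inequalities like \eqref{Garding} are the usual hypothesis for traction problems in elastodynamics. Here it is needed only for admissible fields.

We abbreviate \eqref{bulk}--\eqref{bdry} as $\cF(U)=(f,0,b)$, where
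\[
\cF(U):=\Big(\rho X_{tt}-\dv(S+T\tau\otimes D),\ \tfrac12(|\tau|^2-\ell^2),\ (S+T\tau\otimes D)\nu-D(\sigma\tau)\Big).
\]
A smooth function is \emph{flat} if it vanishes to infinite order at $t=0$.

\begin{definition}[Compatible data]
Smooth data $(X_0,X_1,f,b)$ are \emph{compatible} if there is a smooth $U^a$, defined for small $t\geq0$, with $(X^a,X^a_t)(0)=(X_0,X_1)$ and with $\cF(U^a)-(f,0,b)$ flat.
\end{definition}

Compatibility is necessary for the existence of a smooth solution. By Lemma~\ref{jets}, the data determine the initial state $U^a(0)=(X_0,T_0,\sigma_0)$.

\begin{remark}[Examples]\label{examples}
Let $X_*$ be a stress-free embedding at which the elasticity tensor is positive definite on symmetric strains, and let $\ell=|DX_*|$. For any smooth $\sigma$ on $\Gamma$, the triple $(X_*,0,\sigma)$ is a steady state with $f=0$ and $b=-D(\sigma DX_*)$. By Korn's inequality, the bulk part of $Q$ satisfies \eqref{Garding} on all of $H^1$. So this state is stable if $\sigma>0$, and it is always stable for a shell. For a ring with circular fibres, a positive constant $\sigma$ corresponds to an outward radial load. Adding arbitrary flat functions to the loads of a steady state gives compatible data.
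\end{remark}

\subsection{Historical remarks}
The theory of elastic bodies reinforced by inextensible cords was developed by Adkins and Rivlin \cite{AR}, Pipkin and Rogers \cite{PR} and Spencer \cite{Spencer}. That boundary fibres carry concentrated forces is a basic feature of \cite{PR}. Everstine and Pipkin \cite{EP} explained these forces as limits of thin layers of high stress. Pipkin and Sanchez \cite{PS} proved existence for static plane traction problems. The dynamical literature known to us concerns the propagation of body and surface waves, as in \cite{CG,WC}.

Without constraints, local well-posedness for nonlinear elastodynamics is classical; see \cite{HKM} for the whole space and \cite{SN,Koch} for the traction problem. For the constraint of incompressibility, whose multiplier solves an elliptic equation, we refer to \cite{ES,HR,Schochet}. For inextensibility, the closest results treat one string. Preston \cite{Preston} proved well-posedness for a whip, and Iguchi and Takayama \cite{IT} recently did so for a closed string. A string has neither transverse variables nor a lateral boundary, so the two difficulties described above do not arise. Constraints were derived from strong restoring forces by Ebin \cite{Ebin77} for fluids and by Schochet \cite{Schochet} for incompressible solids. Drivas and Glukhovskiy \cite{DG} give a formal analysis for threads. We know of no earlier existence theorem for \eqref{bulk}--\eqref{bdry} in any dimension $d\geq2$.

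Several ideas below come from other problems. Steigmann and Ogden \cite{SO} observed that compressive surface stress is energetically unstable in the absence of bending stiffness. Spaces with extra regularity along a transported vector field tangent to the boundary were used for free boundary magnetohydrodynamics by Ifrim, Pineau, Tataru and Taylor \cite{IPTT}. We obtain tangential regularity by the parameter trick of Angenent \cite{Angenent}, and we construct solutions by the Nash--Moser theorem, as Lindblad \cite{Lindblad} did for the free boundary Euler equations. The passage from negative energy to growth is a form of the energy principle \cite{LMP}.

\subsection{Overview of the main results}
\subsubsection{Uniqueness}
Our first result needs only finite regularity.

\begin{theorem}[Uniqueness]\label{Tuniq}
Let $U$ and $U'$ solve \eqref{bulk}--\eqref{bdry} on $[0,t_1]$ with the same loads and the same initial position and velocity. Assume that the positions are $C^4$, that the tensions are $C^1$, and that $U$ is stable at each time. Then $U=U'$.
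\end{theorem}

\subsubsection{Well-posedness}
The main theorem holds in each of the cases (a), (b) and (c).

\begin{theorem}[Hadamard local well-posedness]\label{Tmain}
Let $(X_0,X_1,f,b)$ be compatible data whose initial state is stable. Then \eqref{bulk}--\eqref{bdry} has a unique smooth solution on some interval $[0,t_*]$, and this solution is stable at each time. If a sequence of compatible data converges to $(X_0,X_1,f,b)$ in $C^\infty$, then all but finitely many of its members have solutions on $[0,t_*]$, and these converge in $C^\infty$ to the solution above.
\end{theorem}

No Diophantine condition on $\omega$ is needed in case (b), and no fibre is required to have nonvanishing curvature.

\subsubsection{Ill-posedness under compression}
The tension sign condition cannot be dropped.

\begin{theorem}[Ill-posedness]\label{Till}
In case (a) or (b), let $U$ be a smooth time-independent solution. Suppose that \eqref{Garding} holds for admissible fields vanishing near $\Gamma$, and that $\sigma<0$ at some point. Let $\psi$ lie outside a certain meagre subset of the Fr\'echet space of smooth admissible fields, and put $F=\exp(-1/t)\rho\psi$. Then the following hold for every $t_1>0$.
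\begin{enumerate}
\item[(i)] The linearized equations \eqref{lin}, with source $(F,0,0)$ and zero Cauchy data, have no solution on $[0,t_1]$ with $\xi\in C^2$ and $\lambda,\mu\in C^1$.
\item[(ii)] There is no sequence of solutions $U^j$ of \eqref{bulk}--\eqref{bdry} on $[0,t_1]$, with body forces $f+\epsilon_jF$, $0\neq\epsilon_j\to0$, and otherwise the data of $U$, such that $\|U^j-U\|_{C^3}=O(\epsilon_j)$.
\end{enumerate}
\end{theorem}

By Remark~\ref{examples}, an unloaded stress-free ring is a limit both of stable steady states and of steady states to which Theorem~\ref{Till} applies.

\subsubsection{Stiff fibres}
Extensible fibres of stiffness $\varepsilon^{-2}$ are described by the unconstrained traction problem for the energy
\[
W_\varepsilon:=W+\frac{1}{8\varepsilon^2}\big(|DX|^2-\ell^2\big)^2 .
\]
Their tension is $T^\varepsilon=(|DX|^2-\ell^2)/(2\varepsilon^2)$.

\begin{theorem}[Stiff limit]\label{Tstiff}
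In case (c), let $X_0$ be smooth with $|DX_0|=\ell$ and $\partial_PW(x,\nabla X_0)=0$. Suppose that \eqref{Garding} holds at the state $(X_0,0)$ for all $\xi\in H^1$, and let $f,b$ be flat. There are $t_*,\varepsilon_0>0$ such that for $0<\varepsilon<\varepsilon_0$ the problem with energy $W_\varepsilon$ and Cauchy data $(X_0,0)$ has a smooth solution $X^\varepsilon$ on $[0,t_*]$. If $(X,T)$ is the constrained solution, then for every $k$,
\[
\|(X^\varepsilon,T^\varepsilon)-(X,T)\|_{C^k([0,t_*]\times\Omega)}\leq C_k\varepsilon^2 .
\]
\end{theorem}

We do not treat fibre fields outside the classes (a)--(c), nor an incompressible matrix. The borderline case $\min\sigma_0=0$, existence in Sobolev spaces without loss of derivatives, and the stiff limit in cases (a) and (b) are also left open.

\subsection{Outline of the paper}
In Section~\ref{Sops} we construct an explicit right inverse of $C$, which replaces the elliptic theory of the pressure. In Section~\ref{Slin} we use it to make the linearized constraint independent of time, and we prove the basic energy estimate. Uniqueness follows in Section~\ref{Sdiff}. Section~\ref{Shigh} contains the tame estimates, and Section~\ref{Sexist} the proof of Theorem~\ref{Tmain}. Theorems~\ref{Tstiff} and~\ref{Till} are proved in Sections~\ref{Sstiff} and~\ref{Sill}.

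\section{Notation and operators along the fibres}\label{Sops}

\subsection{Coordinates and coefficients}
The \emph{leaves} of $\Omega$ are the fibres in cases (a) and (c), and the tori $\{n=\mathrm{const}\}$ in case (b). We work in patches that are unions of leaves. These are $\TT\times O$ or $[0,1]\times O$, with $O$ a chart of $\Sigma$, and all of $\Omega$ in case (b).

The \emph{normal coordinate} $n$ is already defined in case (b). In case (c) it is $s$. In a boundary patch of a ring it is the distance to $\partial\Sigma$, and we use boundary normal coordinates there. Interior patches of a ring have no normal coordinate. All other coordinates, including $t$, are called \emph{tangential}. For a multi-index $\alpha$, we write $\alpha_n$ for the number of normal derivatives. Coordinate derivatives commute with $D$, except that $[\partial_n,D]=\omega'(n)\cdot\partial_\theta$ in case (b).

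The coefficients of our linear problems form a triple $\bc=(\cA,X,\sigma)$, where $\cA$ is a field of symmetric bilinear forms on gradients. A triple defines $\tau=DX$, the operator $C$, and the form
\[
Q(\xi,\phi)=\int_\Omega\cA\nabla\xi:\nabla\phi+\int_\Gamma\sigma D\xi\cdot D\phi .
\]
The triple associated with a state $U$ is the one for which this agrees with \eqref{Q}. Stability of a triple is defined as in Definition~\ref{stable}.

Fix a time-independent triple $\bc_0$ with $DX_0\neq0$ everywhere. We say that $\bc$ is \emph{$\delta$-close} to $\bc_0$ if at each time
\[
\|\cA-\cA_0\|_{C^0}+\|\sigma-\sigma_0\|_{C^0}+\|X-X_0\|_{C^3}<\delta .
\]
This will always be assumed, with $\delta$ small. For $\bc$ smooth on $[0,t_1]\times\Omega$, put $[k]:=1+\|\bc\|_{C^{k+10}}$. Implicit constants may depend on $\bc_0$, $t_1$, an upper bound for $[0]$, and the number of derivatives taken. By interpolation,
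\begin{equation}\label{interp}
[j][k]\lesssim[j+k].
\end{equation}

\subsection{A right inverse of the constraint}
In cases (a) and (b), fix $\kappa>0$ so small that $\kappa|X|\leq\frac12$. In case (c), put $\kappa=0$. Define
\[
e=\frac{\tau}{|\tau|},\qquad w=e+\kappa X,\qquad h=\tau\cdot w\geq\frac{|\tau|}2,\qquad a=\frac{\kappa|\tau|^2}{h}.
\]
Since $\tau\cdot De=0$, every scalar function $u$ satisfies
\begin{equation}\label{Cuw}
C(uw)=h\,(D+a)u .
\end{equation}
In cases (a) and (b) we have $a>0$, so $D+a$ has the inverse
\[
\cI u=\int_0^\infty\exp\Big(-\int_0^\vartheta a\circ\Phi_{-\vartheta'}\,d\vartheta'\Big)\,u\circ\Phi_{-\vartheta}\,d\vartheta,
\]
where $\Phi$ is the flow of $D$. The flow preserves the measure on each leaf, so $\cI$ has norm at most $1/\min a$ on $L^2$ of each leaf. Its derivatives grow at most polynomially, so $\cI$ preserves smoothness. The damping supplied by the term $\kappa X$ is the reason that no small divisors appear.

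In case (c) we write $\langle u\rangle=\int_0^1u\,ds$ and let $\cI u$ be the primitive of $u$ in $s$ with mean zero. Then
\begin{equation}\label{ends}
\cI u|_{s=1}=\langle su\rangle,\qquad \cI u|_{s=0}=-\langle(1-s)u\rangle,\qquad \cI^\tr u=\langle su\rangle-\cI u-(1-s)\langle u\rangle ,
\end{equation}
where $\tr$ denotes the $L^2$ transpose.

In all cases $(D+a)\cI=1$. Moreover, $\cI(D+a)$ equals $1$ in cases (a) and (b), and $1-\langle\cdot\rangle$ in case (c). We set
\[
Rg:=w\,\cI(g/h),\qquad \Pi:=1-RC,\qquad \Pi':=RC .
\]
By \eqref{Cuw} we have $CR=1$, so $\Pi$ is a projection onto the admissible fields. Although $C$ has order one, $\Pi$ has order zero. Indeed, for any vector function $v$, with $\tilde v=v/h$,
\begin{equation}\label{order0}
R(v\cdot D\xi)=w\,\cI(D+a)(\tilde v\cdot\xi)-w\,\cI\big(((D+a)\tilde v)\cdot\xi\big),
\end{equation}
and no derivative of $\xi$ remains on the right.

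A \emph{fibre operator} is a finite sum of compositions of $\cI$, $\cI^\tr$, the mean $\langle\cdot\rangle$ in case (c), and multiplications by smooth functions of $x$ and of the derivatives of $\bc$ of order at most four. Thus $R$, $\Pi$ and their transposes are fibre operators.

\begin{lemma}[Leibniz rule]\label{Leib}
If $K$ is a fibre operator, then in each patch
\[
\partial^\alpha K=\sum_{|\beta|\leq|\alpha|,\ \beta_n\leq\alpha_n}K_{\alpha\beta}\,\partial^\beta,
\]
where $K_{\alpha\beta}$ acts on each leaf separately, with $L^2$ norm $\lesssim[|\alpha|-|\beta|]$. In cases (a) and (b), the same holds for the inverse of a symmetric fibre operator $\bB$ that is uniformly positive on $L^2$ of the leaves of the patch.
\end{lemma}

\begin{proof}
In case (c), $\cI$ and $\langle\cdot\rangle$ commute with tangential derivatives, while $\partial_s\cI=1$ and $\partial_s\langle\cdot\rangle=0$. The operator $\cI^\tr$ is covered by \eqref{ends}.

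In cases (a) and (b) we have $[\partial,\cI]=-\cI[\partial,D+a]\cI$, and similarly for $\cI^\tr=(-D+a)^{-1}$. The middle commutator is $\partial a$, plus $\omega'\cdot\partial_\theta$ when $\partial=\partial_n$ in case (b). Hence each derivative either falls on a coefficient or moves to the right, and in moving it may change from normal to tangential. By \eqref{interp}, a term in which $j$ derivatives have fallen on coefficients has norm $\lesssim[j]$.

For $\bB^{-1}$ the same count applies to the identity $[\partial,\bB^{-1}]=-\bB^{-1}[\partial,\bB]\bB^{-1}$. We justify it by difference quotients. Tangential derivatives come first, since for them the quotients of $\bB$ are bounded on $L^2$. The normal quotients of $\bB$ cost at most one tangential derivative, and can then be handled.
\end{proof}

From now on such inverses also count as fibre operators. Fibre operators preserve smoothness and are bounded on $L^2$ and $H^1$. In cases (a) and (b) they commute with restriction to $\Gamma$, and they act on distributions by transposition. Since $[D,K]$ is then bounded on $L^2(\Gamma)$, globally defined fibre operators are bounded on $\cE$.

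\begin{lemma}[Multipliers]\label{mult}
Let $r$ and $r_\partial$ be smooth. Suppose that $\fr(\phi)=\int_\Omega r\cdot\phi+\int_{\partial\Omega}r_\partial\cdot\phi$ vanishes for all smooth admissible $\phi$. Then there are unique smooth $\lambda$ on $\Omega$ and $\mu$ on $\Gamma$ with
\[
\fr(\phi)+\int_\Omega\lambda\,C\phi+\int_\Gamma\mu\,C\phi=0\qquad\text{for all smooth }\phi .
\]
In cases (a) and (b), $\lambda=-R^\tr r$ and $\mu=-R^\tr r_\partial$. In case (c), $\lambda=-R^\tr r-Z(r_\partial)$, where
\[
Z(v):=|\tau|^{-1}\big(s\,(e\cdot v)|_{s=1}-(1-s)\,(e\cdot v)|_{s=0}\big).
\]
\end{lemma}

\begin{proof}
We have $\fr(\phi)=\fr(RC\phi)$. Transposing $R$, and using \eqref{ends} in case (c), gives the formulas. For uniqueness, take $\phi=Rg$ with $g$ arbitrary.
\end{proof}

\section{The linearized equations}\label{Slin}

The linearization of $\cF$ at $U$, in the direction $(\xi,\lambda,\mu)$, is
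\begin{equation}\label{lin}
\begin{cases}
\rho\xi_{tt}-\dv(\cA\nabla\xi+\lambda\tau\otimes D)=F&\text{in }\Omega,\\
C\xi=G&\text{in }\Omega,\\
(\cA\nabla\xi+\lambda\tau\otimes D)\nu-D(\sigma D\xi+\mu\tau)=B&\text{on }\partial\Omega .
\end{cases}
\end{equation}
We study this system for a general triple $\bc$. When $G=0$, a solution $\xi$ is admissible and satisfies, for every admissible $\phi\in\cE$,
\begin{equation}\label{linweak}
\fr(\phi):=\int_\Omega\rho\xi_{tt}\cdot\phi+Q(\xi,\phi)-\int_\Omega F\cdot\phi-\int_{\partial\Omega}B\cdot\phi=0 .
\end{equation}
The space of admissible fields moves with time, so $\xi_t$ cannot be used as a test function. We remedy this by a change of unknown. Let $C_0$ be the constraint operator of $\bc_0$, and put
\[
V:=\{\eta\in\cE: C_0\eta=0\},\qquad J:=1+R(C_0-C).
\]

\begin{lemma}\label{freeze}
Let $\bc_0$ be stable, with $X_0\in C^3$. There is $\delta>0$ such that the following holds whenever $\bc$ is $\delta$-close to $\bc_0$. The operator $J$ is invertible on $L^2$ and on $\cE$, it satisfies $CJ=C_0$, and
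\begin{equation}\label{coercive}
Q(J\eta,J\eta)\geq c\|\eta\|_\cE^2-\Lambda\|\eta\|^2\qquad\text{for }\eta\in V,
\end{equation}
with uniform $c,\Lambda>0$. In particular, $J$ maps $V$ onto the admissible fields in $\cE$, and $\bc$ is stable.
\end{lemma}

\begin{proof}
The identity $CJ=C_0$ follows from $CR=1$. Formula \eqref{order0}, with $v=D(X_0-X)$, shows that $J-1$ has norm $O(\delta)$ on $L^2$ and on $\cE$.

Let $Q_0$ be the form of $\bc_0$. Since $\sigma_0>0$ on the compact set $\Gamma$, we have $\|D\eta\|^2_{L^2(\Gamma)}\lesssim Q_0(\eta,\eta)+\Lambda'\|\eta\|_{H^1}^2$ for some $\Lambda'$. Together with \eqref{Garding}, this gives \eqref{coercive} for $\bc=\bc_0$. Finally, $Q(J\cdot,J\cdot)-Q_0$ has norm $O(\delta)$ on $\cE$.
\end{proof}

Substituting $\xi=J\eta$ and $\phi=J\chi$ turns \eqref{linweak} into an equation on the fixed space $V$:
\begin{equation}\label{abstract}
m_2(\eta_{tt},\chi)+m_1(\eta_t,\chi)+m_0(\eta,\chi)+q(\eta,\chi)=l(\chi),\qquad\chi\in V .
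\end{equation}
Here $q=Q(J\cdot,J\cdot)$, $l(\chi)=\int_\Omega F\cdot J\chi+\int_{\partial\Omega}B\cdot J\chi$, and
\[
m_i(\eta,\chi)=\binom2i\int_\Omega\rho\,(\partial_t^{2-i}J)\eta\cdot J\chi .
\]
The forms $m_i$ are bounded in the $L^2$ norm. The forms $m_2$ and $q$ are symmetric, $m_2$ is coercive in $L^2$, and $q$ satisfies \eqref{coercive}.

\begin{proposition}[Basic energy estimate]\label{basic}
Let $\eta\in C^2([0,t_1];L^2)\cap C^1([0,t_1];V)$ solve \eqref{abstract} with $l=l_1+l_2$, where $l_2(0)=0$. Then $E:=\|\eta_t\|^2+\|\eta\|_V^2$ satisfies
\[
E(t)\lesssim E(0)+\int_0^t\big(\|l_1\|_{(L^2)^*}^2+\|\partial_tl_2\|_{V^*}^2\big)\,dt' .
\]
The constant depends on $\bc$ only through $\bc_0$, $\|X\|_{C^4}$ and $\|(\cA,\sigma)\|_{C^1}$.
\end{proposition}

\begin{proof}
Take $\chi=\eta_t$, and put
\[
\widetilde E=m_2(\eta_t,\eta_t)+q(\eta,\eta)+\Lambda\|\eta\|^2\approx E .
\]
The forms $m_1$, $m_0$ and $\partial_tm_2$ are bounded on $L^2$, and $\partial_tq$ is bounded on $V$, in terms of the stated norms. Therefore
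\[
\frac{d}{dt}\big(\widetilde E-2l_2(\eta)\big)\lesssim E+\|l_1\|_{(L^2)^*}^2+\|\partial_tl_2\|_{V^*}^2 .
\]
Integrate, use $\|l_2(t)\|_{V^*}^2\lesssim\int_0^t\|\partial_tl_2\|_{V^*}^2$, and apply Gr\"onwall's inequality.
\end{proof}

\section{Difference estimates and uniqueness}\label{Sdiff}

The difference of two solutions solves a system of the form \eqref{lin} with no error terms. To see this, let $U$ and $U'$ have the same loads. Write $(\xi,\lambda,\mu)=U'-U$, and use a bar for the average of the two solutions. Then
\[
\bar\tau\cdot D\xi=\tfrac12(|\tau'|^2-|\tau|^2)=0,\qquad T'\tau'-T\tau=\bar T D\xi+\lambda\bar\tau,\qquad \sigma'\tau'-\sigma\tau=\bar\sigma D\xi+\mu\bar\tau .
\]
If $\nabla\xi$ is small enough for the integral to make sense, define $\bar\cA$ by
\[
\bar\cA\nabla\xi:\nabla\phi=\int_0^1\partial_P^2W(x,\nabla X+\vartheta\nabla\xi)\,d\vartheta\,(\nabla\xi,\nabla\phi)+\bar T\,D\xi\cdot D\phi .
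\]
Then $(\xi,\lambda,\mu)$ solves \eqref{lin} with the triple $(\bar\cA,\bar X,\bar\sigma)$ and zero source. Applying Proposition~\ref{basic} to $\eta=J^{-1}\xi$, we obtain the following.

\begin{proposition}[Difference bound]\label{diff}
Suppose that the positions are $C^4$ and the tensions are $C^1$, and that $(\bar\cA,\bar X,\bar\sigma)$ is $\delta$-close to a stable triple on $[t_0,t_1]$, with $\delta$ as in Lemma~\ref{freeze}. Then for $t\in[t_0,t_1]$,
\[
\|\xi_t(t)\|+\|\xi(t)\|_\cE\lesssim\|\xi_t(t_0)\|+\|\xi(t_0)\|_\cE .
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{Tuniq}]
Suppose that $\xi=\xi_t=0$ at some time $t_0$. Differentiating the constraint twice shows that $\xi_{tt}(t_0)$ is admissible. Subtracting the identities \eqref{weak} at time $t_0$ gives
\[
\int_\Omega\rho\xi_{tt}\cdot\phi+\int_\Omega\lambda\,C\phi+\int_\Gamma\mu\,C\phi=0 .
\]
The choice $\phi=\xi_{tt}$ gives $\xi_{tt}(t_0)=0$. The choice $\phi=Rg$ then gives $\lambda(t_0)=0$ and $\mu(t_0)=0$.

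Hence the averaged triple at time $t_0$ is the stable triple of $U(t_0)$. By continuity it remains $\delta$-close to it for a short time, and $\xi=0$ during that time by Proposition~\ref{diff}. A continuation argument gives $\xi=0$ on $[0,t_1]$, and then $\lambda=0$ and $\mu=0$ as above.
\end{proof}

\section{Higher energy bounds}\label{Shigh}

The goal of this section is to solve \eqref{lin} with a fixed loss of derivatives.

\begin{theorem}[Tame estimates]\label{tame}
Let $\bc_0$ be smooth and stable. Let $\bc$ be smooth and $\delta$-close to $\bc_0$ on $[0,t_1]$, with $\delta$ as in Lemma~\ref{freeze}. For every flat $(F,G,B)$, the system \eqref{lin} has a unique flat solution. There is $k_0=k_0(d)$ such that for all $k$,
\begin{equation}\label{tameest}
\|(\xi,\lambda,\mu)\|_{C^k}\lesssim\|(F,G,B)\|_{C^{k+k_0}}+[k+k_0]\,\|(F,G,B)\|_{C^0}.
\end{equation}
\end{theorem}

Uniqueness follows from Proposition~\ref{basic} and Lemma~\ref{mult}. For existence, we may replace $\xi$ by $\xi-RG$ and assume that $G=0$. By Lemma~\ref{Leib}, this costs a fixed number of derivatives. We put
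\[
N_k:=\sum_{j\leq k+1}[k+1-j]\,\|(F,B)\|_{C^j},\qquad\text{so that}\qquad[i]N_k\lesssim N_{i+k}.
\]

\subsection{Tangential derivatives}
Commuting derivatives with the constraint directly would produce multiplier terms. Instead, we turn tangential derivatives into derivatives with respect to a parameter.

\begin{lemma}\label{param}
Suppose that the forms in \eqref{abstract} depend smoothly on $t$ and on a small parameter $z\in\R^p$, and satisfy the stated symmetry and coercivity conditions uniformly. Let $l$ be smooth in $(t,z)$ with values in $V^*$, and flat. Then \eqref{abstract} has a unique flat solution $\eta$, which is smooth in $(t,z)$ with values in $V$.

Suppose also that at $z=0$ the $(t,z)$-derivatives of the forms of order at most $j+2$ have norms $\lesssim[j]$. Put
\[
E_k=\sum_{|\alpha|\leq k}\big(\|\partial_{t,z}^\alpha\eta_t\|+\|\partial_{t,z}^\alpha\eta\|_V\big),\qquad |l|_k=\sup_t\sum_{|\alpha|\leq k}\|\partial_{t,z}^\alpha l\|_{V^*},
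\]
both evaluated at $z=0$. Then $\sup_tE_k\lesssim\sum_{j\leq k}[k-j]\,|l|_{j+1}$.
\end{lemma}

\begin{proof}
Assume first that $\eta$ is smooth and flat, and let $|\alpha|\leq k$. Then $\partial^\alpha\eta$ solves \eqref{abstract} with right-hand side $l_1+l_2$, where
\begin{align*}
l_1&=-\sum_{0<\beta\leq\alpha}\binom\alpha\beta\sum_{i=0}^2(\partial^\beta m_i)(\partial_t^i\partial^{\alpha-\beta}\eta,\cdot),\\
l_2&=\partial^\alpha l-\sum_{0<\beta\leq\alpha}\binom\alpha\beta(\partial^\beta q)(\partial^{\alpha-\beta}\eta,\cdot).
\end{align*}
Grouping the terms by $j=|\beta|$, we find
\[
\|l_1\|_{(L^2)^*}+\|\partial_tl_2\|_{V^*}\lesssim|l|_{k+1}+\sum_{j=1}^k[j-1]\,E_{k+1-j}.
\]
The term with $j=1$ has a bounded coefficient. So Proposition~\ref{basic} and Gr\"onwall's inequality give
\[
\sup_tE_k\lesssim|l|_{k+1}+\sum_{j<k}[k-j]\sup_tE_j .
\]
The stated bound follows by induction and \eqref{interp}.

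For existence, solve \eqref{abstract} with zero data on an increasing sequence of finite-dimensional subspaces whose union is dense in $V$. These Galerkin solutions are flat and smooth in $(t,z)$. The argument above, applied at each $z$, bounds each of their derivatives in $V$, uniformly in the subspace and locally uniformly in $z$. A weak limit is the required solution. Uniqueness follows from Proposition~\ref{basic}.
\end{proof}

Without a parameter, the lemma gives a flat solution $\xi=J\eta\in C^\infty([0,t_1];\cE)$ of \eqref{linweak}.

Now fix a patch. Choose diffeomorphisms $\Theta_z$ of $\Omega$, with $\Theta_0$ the identity, which preserve $D$ and which act in the patch as translation by $z$ in the tangential space variables. In case (b) these are the translations in $\theta$. In cases (a) and (c) we use the time-one flow on $\Sigma$ of $\sum z_i\,\zeta(y)\partial_{y_i}$. The sum is over the tangential directions, and $\zeta$ is a cutoff in a slightly larger chart, equal to one near $\overline O$. In case (a) we also translate $s$.

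Since $\Theta_z$ preserves $D$, the field $\xi\circ\Theta_z$ solves a problem of the form \eqref{linweak} with $X$ replaced by $X\circ\Theta_z$. The new $\rho,\cA,\sigma,F,B$ are the pullbacks of the old ones, with the Jacobians included. For small $z$ the new triple is still $\delta$-close to $\bc_0$, so Lemma~\ref{freeze} provides operators $J_z$ defined on the same space $V$. The resulting forms are smooth in $(t,z)$ and satisfy the bounds required in Lemma~\ref{param}, because derivatives in $(t,z)$ fall only on coefficients. For the same reason, $|l|_{j+1}\lesssim N_j$.

By uniqueness for each $z$, we have $\xi\circ\Theta_z=J_z\eta(\cdot,z)$, with $\eta$ given by Lemma~\ref{param}. We differentiate this at $z=0$. Every tangential multi-index $\alpha$ then gives bounds for $\partial^\alpha\xi$ in $H^1$ and for $\partial^\alpha\xi_t$ in $L^2$ of the patch. In other words,
\begin{equation}\label{tang}
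\sup_t\|\partial^\gamma\xi\|_{L^2(\mathrm{patch})}\lesssim N_k\qquad\text{if }|\gamma|\leq k+1\text{ and }\gamma_n\leq1 .
\end{equation}
In interior patches of a ring, this covers all derivatives.

\subsection{Normal derivatives}
In a patch with a normal coordinate, write
\[
\dv(\cA\nabla\xi)=\bM\,\partial_n^2\xi+L\xi,\qquad \bM v\cdot v=\cA(v\otimes dn):(v\otimes dn).
\]
The operator $L$ has order two and contains at most one normal derivative in each term. We first extract a positivity property of $\bM$ from \eqref{Garding}.

\begin{lemma}\label{normalpos}
Suppose that \eqref{Garding} holds for admissible fields vanishing near $\Gamma$. In cases (a) and (b), the symmetric operator
\[
\bB:=\Pi^\tr\bM\Pi+\Pi'^{\tr}\Pi'
\]
is uniformly positive on $L^2$ of the leaves of the patch, including those in $\Gamma$. In case (c), we have $\bM v\cdot v\geq c|v|^2$ whenever $v\perp\tau$.
\end{lemma}

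\begin{proof}
In cases (a) and (b), let $u$ be smooth. Let $\zeta$ be a cutoff that is constant on leaves and vanishes near $\Gamma$. The field $\zeta\cos(kn)\Pi u$ is admissible. Insert it in \eqref{Garding}, divide by $k^2$, and let $k\to\infty$. This gives
\[
\int\zeta^2\,\bM\Pi u\cdot\Pi u\geq c\int\zeta^2|\Pi u|^2 .
\]
As $\zeta$ is arbitrary, the same inequality holds on each interior leaf, and by continuity on each boundary leaf. The claim follows since $u=\Pi u+\Pi'u$.

In case (c), let $v\perp\tau$ be a smooth field and let $u=\cos(ks)v$. Then $\Pi u-u=R(\tau_s\cdot u)$ is bounded in $H^1$ uniformly in $k$. Applying \eqref{Garding} to $\Pi u$ gives $\int\bM v\cdot v\geq c\int|v|^2$ in the limit, and we localize $v$.
\end{proof}

We claim that there are fibre operators $K_\beta$, $K$ and $K'$ such that
\begin{equation}\label{normal}
\partial_n^2\xi=\sum_{|\beta|\leq2,\ \beta_n\leq1}K_\beta\partial^\beta\xi+KF+K'Z(B),
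\end{equation}
where the last term appears only in case (c).
\medskip

\noindent\textbf{Rings and wound tori.} Test \eqref{linweak} with $\Pi u$, where $u$ is smooth and supported in the interior of the patch. In the sense of distributions, we obtain
\[
\Pi^\tr\bM\,\partial_n^2\xi=\Pi^\tr(\rho\xi_{tt}-L\xi-F).
\]
Since $\xi=\Pi\xi$, we also have $\Pi'\partial_n^2\xi=[\partial_n^2,\Pi]\xi$. Combining these identities,
\[
\bB\,\partial_n^2\xi=\Pi^\tr(\rho\xi_{tt}-L\xi-F)+(\Pi'^{\tr}-\Pi^\tr\bM)[\partial_n^2,\Pi]\xi .
\]
By the commutation rules in the proof of Lemma~\ref{Leib}, the commutator has order at most two and contains at most one normal derivative. Applying $\bB^{-1}$ gives \eqref{normal}.
\medskip

\noindent\textbf{Shells.} Here the test functions $\Pi u$ reach the boundary, so we first recover the multiplier. For smooth $g$ we have
\[
Rg=e\,\cI(g/|\tau|),\qquad \partial_sRg=e\,g/|\tau|+e_s\,\cI(g/|\tau|).
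\]
In $\fr(Rg)$, integrate by parts the derivatives in $y$ that fall on $Rg$. This is allowed by \eqref{tang}, and there are no boundary terms because $\Sigma$ is closed. Transposing the fibre operators and using \eqref{ends}, we find that $\fr(Rg)=-\int_\Omega\lambda g$, where
\begin{equation}\label{lambda}
\lambda=\sum_{|\beta|\leq2,\ \beta_n\leq1}\widetilde K_\beta\partial^\beta\xi+R^\tr F+Z(B)
\end{equation}
and the $\widetilde K_\beta$ are fibre operators. Since $\fr(\phi)=\fr(RC\phi)$, the first equation in \eqref{lin} holds in the sense of distributions. Together with the $s$-derivative of the constraint, it gives
\begin{equation}\label{border}
\begin{pmatrix}\bM&\tau\\ \tau^\tr&0\end{pmatrix}\begin{pmatrix}\xi_{ss}\\ \lambda_s\end{pmatrix}=\begin{pmatrix}\rho\xi_{tt}-L\xi-F-\lambda\tau_s\\ -\tau_s\cdot\xi_s\end{pmatrix}.
\end{equation}
The matrix is uniformly invertible by Lemma~\ref{normalpos}. Inserting \eqref{lambda} on the right gives \eqref{normal}.

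\subsection{Conclusion of the proof}
We show that \eqref{tang} holds without the restriction on $\gamma_n$. We argue by induction on $k$ and, for fixed $k$, on $\gamma_n$. Apply $\partial^\alpha$ to \eqref{normal}, with $|\alpha|=k-1$, and use Lemma~\ref{Leib}. Three kinds of terms appear.
\begin{itemize}
\item Derivatives of $\xi$ of order $k+1$ have at most $\alpha_n+1$ normal derivatives and bounded coefficients. The inner induction controls them.
\item Derivatives of $\xi$ of order $j+1\leq k$ have coefficients of norm $\lesssim[k-j]$, and $\xi$ itself has a coefficient of norm $\lesssim[k-1]$. These terms are $\lesssim N_k$, because $[k-j]N_j\lesssim N_k$.
\item The terms containing $F$ and $B$ are $\lesssim N_k$.
\end{itemize}
Hence $\xi$ is smooth and flat, and its derivatives of order at most $k+1$ are $\lesssim N_k$ in $L^\infty_tL^2_x$.

We may now integrate by parts in \eqref{linweak} and apply Lemma~\ref{mult}. This produces flat $\lambda$ and $\mu$ such that \eqref{lin} holds. By their explicit formulas, they obey the same bounds with a fixed loss of derivatives. Sobolev embedding and interpolation give \eqref{tameest}, and Theorem~\ref{tame} is proved.\qed

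\section{Construction of regular solutions and continuous dependence}\label{Sexist}

\subsection{The Taylor series of the solution}
We begin with the information carried by the data.

\begin{lemma}\label{jets}
For compatible data, the Taylor coefficients of $U^a$ at $t=0$ are unique. Each of them depends continuously on the data, in the $C^\infty$ topology.
\end{lemma}

\begin{proof}
We argue by induction on $j$. At $t=0$, let $\zeta=\partial_t^{j+2}X^a$, $\lambda=\partial_t^jT^a$ and $\mu=\partial_t^j\sigma^a$. Differentiate the balance laws $j$ times and the constraint $j+2$ times. This gives
\[
\rho\zeta-D(\lambda\tau)=r,\qquad C\zeta=g,\qquad \lambda(D\cdot\nu)\tau-D(\mu\tau)=r_\partial,
\]
where $r,g,r_\partial$ are differential expressions in the loads and in the coefficients already found.

In cases (a) and (b), we have $\Pi'\zeta=Rg$ and
\[
(\Pi^\tr\rho\Pi+\Pi'^{\tr}\Pi')\,\Pi\zeta=\Pi^\tr(r-\rho Rg).
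\]
The operator on the left is uniformly positive on the leaves. By Lemma~\ref{Leib} and the resolvent identity, its inverse acts on $C^\infty$ and depends continuously on $X_0$. This determines $\zeta$. Then $\lambda=R^\tr(r-\rho\zeta)$ and $\mu=R^\tr r_\partial$.

In case (c), $\lambda$ solves the ordinary differential equation
\[
-\tau\cdot\partial_s\big(\rho^{-1}\partial_s(\lambda\tau)\big)=C(r/\rho)-g
\]
on each fibre, and $r_\partial$ prescribes its values at the two ends. This Dirichlet problem has the positive form $\int\rho^{-1}|\partial_s(\lambda\tau)|^2ds$. So it determines $\lambda$, and then $\zeta$, with continuous dependence in $C^\infty$.
\end{proof}

\subsection{Proof of Theorem~\ref{Tmain}}
We use the Nash--Moser theorem in the following form \cite[Theorems II.3.1.1 and III.1.1.1]{Hamilton}. Let $\mathcal P$ be a smooth tame map from an open subset of a tame Fr\'echet space to a tame Fr\'echet space. Suppose that its derivative is bijective at every point, and that the family of inverses is tame and continuous. Then $\mathcal P$ is locally invertible, and its local inverses are smooth.

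Let $\bc_0$ be the triple of the initial state. Choose $t_1$ so small that the triple of $U^a$ is $\delta$-close to $\bc_0$ on $[0,t_1]$. Let $\mathcal X$ and $\mathcal Y$ be the spaces of smooth unknowns and smooth right-hand sides on $[0,t_1]$, and let $\mathcal X_\flat$ and $\mathcal Y_\flat$ be their subspaces of flat elements.

These four spaces are tame. Indeed, Seeley's extension operator \cite{Seeley}, applied in $t$ and in the normal variable, identifies them with tame direct summands of spaces of smooth functions on closed manifolds. For the flat spaces we extend by zero to $t<0$. A left inverse of this extension is obtained by subtracting from a function the Seeley extension of its restriction to $t\leq0$.

Near $(U^a,0)$, define
\[
\mathcal P:\mathcal X\times\mathcal X_\flat\to\mathcal X\times\mathcal Y_\flat,\qquad \mathcal P(Y,u)=\big(Y,\ \cF(Y+u)-\cF(Y)\big).
\]
It is smooth and tame, since $\cF$ is composed of nonlinear differential operators and restriction to the boundary. Its derivative is
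\[
(\dot Y,\dot u)\mapsto\big(\dot Y,\ \cF'(Y+u)\dot u+(\cF'(Y+u)-\cF'(Y))\dot Y\big).
\]
The last term is flat because $u$ is flat. By Theorem~\ref{tame}, the derivative is therefore bijective, with a tame family of inverses, on a neighbourhood of $(U^a,0)$. This family is continuous, by \eqref{tameest} and the identity $L_1^{-1}-L_2^{-1}=L_1^{-1}(L_2-L_1)L_2^{-1}$. Hence $\mathcal P$ has a smooth local inverse, defined on a neighbourhood $\mathcal O$ of $(U^a,0)$.
\medskip

\noindent\textbf{Existence.} Let $r^a=\cF(U^a)-(f,0,b)\in\mathcal Y_\flat$. Fix a smooth function $\chi$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. As $r^a$ is flat, $\chi(t/t_*)r^a\to0$ in $\mathcal Y_\flat$ when $t_*\to0$. Fix $t_*$ so that $(U^a,-\chi(t/t_*)r^a)\in\mathcal O$, and let $(U^a,u)$ be the preimage of this point.

On $[0,t_*]$ we then have $\cF(U^a+u)=(f,0,b)$. Since $u$ is flat, $U=U^a+u$ has the required Cauchy data. It is stable at each time by Lemma~\ref{freeze}, and hence unique by Theorem~\ref{Tuniq}.
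\medskip

\noindent\textbf{Continuous dependence.} Consider compatible data, with loads $(f^j,b^j)$, converging to the given data. By Lemma~\ref{jets}, their Taylor series converge to that of $U^a$. The map sending an element of $\mathcal X$ to its Taylor series is onto by Borel's lemma, and therefore open. So there are $Y^j\to U^a$ in $\mathcal X$ having these Taylor series.

The residuals $r^j=\cF(Y^j)-(f^j,0,b^j)$ are flat and converge to $r^a$. Thus $(Y^j,-\chi(t/t_*)r^j)\in\mathcal O$ for large $j$. The preimages $(Y^j,u^j)$ give solutions $Y^j+u^j$ on $[0,t_*]$, and these converge to $U$.\qed

\begin{remark}
The local inverse is smooth. So, for a flat $F$ and small $\epsilon$, replacing $f$ by $f+\epsilon F$ changes the solution by $O(\epsilon)$ in every $C^k$. Theorem~\ref{Till}(ii) says that this property fails when the boundary tension is negative somewhere.
\end{remark}

\section{The limit of stiff fibres}\label{Sstiff}

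In this section we are in case (c), and we prove Theorem~\ref{Tstiff}. The problem with energy $W_\varepsilon$ is equivalent to
\[
\cF_\varepsilon(U):=\cF(U)-(0,\varepsilon^2T,0)=(f,0,b),
\]
and $\varepsilon=0$ is the constrained problem. The linearization is \eqref{lin}, with its second equation replaced by $C\xi-\varepsilon^2\lambda=G$. Let $\bc_0$ be the triple of $U^a=(X_0,0)$. By hypothesis, \eqref{Garding} holds on all of $H^1$ for $\bc_0$. After decreasing $\delta$, it holds uniformly for all $\delta$-close triples.

\begin{proposition}\label{tameeps}
Theorem~\ref{tame} holds for the linearization of $\cF_\varepsilon$, uniformly in $|\varepsilon|\leq1$.
\end{proposition}

\begin{proof}
Let $\varepsilon\neq0$. Subtracting $RG$ from $\xi$, we again assume that $G=0$, so that $\lambda=\varepsilon^{-2}C\xi$. With $\fr$ as in \eqref{linweak}, the weak form is
\begin{equation}\label{weakeps}
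\fr(\phi)+\varepsilon^{-2}\int_\Omega C\xi\,C\phi=0\qquad\text{for all }\phi\in H^1 .
\end{equation}

\noindent\textbf{Tangential derivatives.} Put $\xi=J\eta$ and $\phi=J\chi$. Since $CJ=C_0$, we obtain \eqref{abstract} on $V=H^1$, with
\[
q(\eta,\chi)=Q(J\eta,J\chi)+\varepsilon^{-2}\int_\Omega C_0\eta\,C_0\chi .
\]
The singular term does not depend on $t$. After pulling back by $\Theta_z$, it depends on $z$ only through a positive Jacobian factor. Give $V$ the norm $(\|\eta\|_{H^1}^2+\varepsilon^{-2}\|C_0\eta\|^2)^{1/2}$. Then all hypotheses of Proposition~\ref{basic} and Lemma~\ref{param} hold with constants independent of $\varepsilon$. Hence so does \eqref{tang}.
\medskip

\noindent\textbf{Normal derivatives.} Taking $\phi=Rg$ in \eqref{weakeps} gives $\fr(Rg)=-\int\lambda g$. So $\lambda$ is still given by \eqref{lambda}, in which $\varepsilon$ does not appear. Equation \eqref{border} holds with the lower right entry of the matrix replaced by $-\varepsilon^2$.

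Testing \eqref{Garding} with $\cos(ks)v$ for arbitrary $v$ shows that $\bM$ is uniformly positive definite. The Schur complement $-\varepsilon^2-\tau\cdot\bM^{-1}\tau$ is thus bounded away from zero. This gives \eqref{normal} with uniform bounds, and the induction in Section~\ref{Shigh} applies. The bounds for $\lambda$ follow from \eqref{lambda}, and integrating by parts in \eqref{weakeps} gives the boundary condition.
\end{proof}

We have $\cF_\varepsilon(U^a)=0$ for every $\varepsilon$. Therefore
\[
\mathcal P(\varepsilon,u)=\big(\varepsilon,\cF_\varepsilon(U^a+u)\big)
\]
maps a neighbourhood of the origin in $\R\times\mathcal X_\flat$ to $\R\times\mathcal Y_\flat$. By Proposition~\ref{tameeps} and the argument of Section~\ref{Sexist}, it has a smooth local inverse.

For small $t_*$ and $|\varepsilon|<\varepsilon_0$, let $(\varepsilon,u(\varepsilon))$ be the preimage of $(\varepsilon,\chi(t/t_*)(f,0,b))$. Then $U^a+u(\varepsilon)$ solves $\cF_\varepsilon(U)=(f,0,b)$ on $[0,t_*]$. The function $u(\varepsilon)$ is smooth. It is even for small $\varepsilon$, since $\cF_\varepsilon=\cF_{-\varepsilon}$ and $\mathcal P$ is locally injective. Hence $u(\varepsilon)-u(0)=O(\varepsilon^2)$ in every $C^k$, which proves Theorem~\ref{Tstiff}.\qed

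\section{Ill-posedness under compression}\label{Sill}

We finish with the proof of Theorem~\ref{Till}. In this section the coefficients are independent of time.

\subsection{A self-adjoint realization}
Let $\mathcal G$ be the Fr\'echet space of smooth admissible fields. Let $H$ be its closure in $L^2(\Omega,\rho\,dx)$, and let $P_H$ be the orthogonal projection onto $H$. Define
\begin{gather*}
\mathfrak B\xi=\Pi^\tr\big((\cA\nabla\xi)\nu-D(\sigma D\xi)\big)\quad\text{on }\Gamma,\\
\mathcal D=\{\xi\in C^2(\Omega):C\xi=0,\ \mathfrak B\xi=0\},\qquad A\xi=-P_H\big(\rho^{-1}\dv(\cA\nabla\xi)\big).
\end{gather*}
The space $\mathcal D$ is dense in $H$, since admissible fields may be multiplied by cutoffs that are constant on leaves. For $\xi,\phi\in\mathcal D$, integration by parts and the identity $\phi=\Pi\phi$ give $(A\xi,\phi)_H=Q(\xi,\phi)$.

Thus $A$ is real and symmetric. By von Neumann's theorem \cite[Theorem X.3]{RS}, it has a self-adjoint extension $\widetilde A$ on the complexification of $H$. Let $P_\beta$ be the spectral projection of $\widetilde A$ for the interval $(-\infty,-\beta^2]$.

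\begin{lemma}\label{necessary}
If the linear problem in Theorem~\ref{Till}(i) has a solution on some interval $[0,t_1]$, then
\begin{equation}\label{decay}
\sup_{\beta\geq1}\exp(\sqrt\beta)\,\|P_\beta\psi\|_H<\infty .
\end{equation}
\end{lemma}

\begin{proof}
Applying $\Pi^\tr$ to the boundary condition removes $\mu$, so $\xi(t)\in\mathcal D$. Dividing the interior equation by $\rho$ and applying $P_H$ removes $\lambda$. Hence $\xi_{tt}+\widetilde A\xi=\exp(-1/t)\psi$.

Let $P$ be the spectral projection for a bounded subinterval of $(-\infty,-\beta^2]$. Solving the projected equation, we obtain
\[
P\xi(t_1)=\Psi\big((-\widetilde A)^{1/2}\big)P\psi,\qquad \Psi(p)=\int_0^{t_1}\exp(-1/t)\,\frac{\sinh(p(t_1-t))}{p}\,dt .
\]
The function $\Psi$ is increasing, and $\Psi(\beta)\geq c\,\beta^{-1}\exp(\beta t_1/2)$ for $\beta\geq1$, with $c>0$ depending on $t_1$. Exhausting $(-\infty,-\beta^2]$ gives $\|P_\beta\psi\|_H\leq\|\xi(t_1)\|_H/\Psi(\beta)$, which implies \eqref{decay}.
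\end{proof}

\subsection{Surface waves of negative energy}
The next lemma is where the sign of $\sigma$ enters.

\begin{lemma}\label{negative}
For large integers $k$ there are $\phi_k\in\mathcal D\cap\mathcal G$ with
\[
Q(\phi_k,\phi_k)\leq-ck^2,\qquad \|\phi_k\|^2\lesssim k^{-1}.
\]
Moreover, for each $j$, the norm $\|\phi_k\|_{C^j}$ is bounded by a power of $k$.
\end{lemma}

\begin{proof}
Let $\sigma(x_*)<0$, and let $n$ be the distance to the component of $\Gamma$ containing $x_*$. Let $\vartheta$ be a periodic coordinate with $D\vartheta\neq0$ near $x_*$. That is, $\vartheta=s$ in case (a), and $\vartheta$ is a suitable $\theta_i$ in case (b). Choose a smooth field $v\perp\tau$ with $v(x_*)\neq0$, supported so close to $x_*$ that $\sigma<0$ on $\Gamma\cap\operatorname{supp}v$. With $\chi$ as in Section~\ref{Sexist}, put
\[
u_k=\chi(kn)\cos(2\pi k\vartheta)\,v .
\]
Then $\|\Pi u_k\|^2\lesssim k^{-1}$ and $\|\Pi u_k\|^2_{H^1}\lesssim k$. Since $\tau\cdot u_k=0$, we have $\Pi u_k-u_k=R(D\tau\cdot u_k)$. As $D\cI=1-a\cI$, the derivative $D(\Pi u_k-u_k)$ is bounded in $L^2(\Gamma)$ uniformly in $k$. Consequently,
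\[
Q(\Pi u_k,\Pi u_k)=\int_\Gamma\sigma|Du_k|^2+O(k)\leq-ck^2 .
\]

It remains to correct the boundary condition. By Lemma~\ref{normalpos}, we may define $\zeta_k=\bB^{-1}\mathfrak B(\Pi u_k)$ on $\Gamma$. By Lemma~\ref{Leib}, each of its $C^j$ norms is bounded by a power of $k$. Applying $\Pi^\tr$ to the equation $\bB\zeta_k=\mathfrak B(\Pi u_k)$ gives
\[
\Pi^\tr\bM\Pi\zeta_k=\mathfrak B(\Pi u_k).
\]
Extend $\zeta_k$ independently of $n$, and put $v_k=\Pi\big(n\chi(k^Nn)\zeta_k\big)$. For a large fixed $N$ we have $\|v_k\|_{H^1}\leq k^{-1}$. On $\Gamma$ we have $v_k=0$, $\partial_nv_k=\Pi\zeta_k$ and $\nu=-\nabla n$. Therefore $\mathfrak Bv_k=-\mathfrak B(\Pi u_k)$. The fields $\phi_k=\Pi u_k+v_k$ have all the required properties.
\end{proof}

\subsection{Proof of Theorem~\ref{Till}}
Suppose that the set of $\psi\in\mathcal G$ satisfying \eqref{decay} is not meagre. By the Banach--Steinhaus theorem, there is then $j$ such that
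\[
\|P_\beta\psi\|_H\lesssim\exp(-\sqrt\beta)\|\psi\|_{C^j}\qquad\text{for all }\psi\in\mathcal G\text{ and }\beta\geq1 .
\]
Take $\psi=\phi_k$ and $\beta=k$. The spectral theorem gives, for some fixed $N'$,
\[
Q(\phi_k,\phi_k)\geq-k^2\|\phi_k\|_H^2-\|A\phi_k\|_H\|P_k\phi_k\|_H\gtrsim-k-k^{N'}\exp(-\sqrt k).
\]
This contradicts Lemma~\ref{negative} for large $k$. So \eqref{decay} holds only on a meagre set, and part (i) follows from Lemma~\ref{necessary}.

If a sequence as in part (ii) existed, then a subsequence of $(U^j-U)/\epsilon_j$ would converge in $C^2$ by the Arzel\`a--Ascoli theorem. Its limit would solve \eqref{lin} with source $(F,0,0)$ and zero Cauchy data. This contradicts part (i).\qed

\end{document}
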